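\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist{nosep,leftmargin=2em}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\dig}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\LARGE\bfseries Two sharp thresholds for sums of\\[0.15em]
smooth numbers of comparable size\par}
\vspace{0.5em}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let \(R(C)\) be the set of sums of distinct numbers \(2^a3^b\) in which
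the largest summand is less than \(C\) times the smallest.  Erd\H{o}s
expected \(R(C)\) to have density zero for every \(C\).  Van Doorn and
Everts showed that this holds for \(C<3\), but that \(R(6)\) contains
every positive integer.  We settle all the remaining values of \(C\).
The density is zero exactly when \(C\leq3\).  For \(3<C<4\), both
\(R(C)\) and its complement have positive lower density.  For
\(C\geq4\), every positive integer is represented.  The optimal
constant is therefore \(4\), although \(32/9\) suffices for all integers
up to \(10^5\).  For the numbers \(2^ap^b\) with \(p\) odd, we show that
the density threshold is \(p\) and that the ratio
\(2^{\lceil\log_2p\rceil}\) always suffices.  This gives the linear
bound asked for by van Doorn and Everts.  We also prove that, for any
two coprime bases, the summands in Birch's theorem can be taken within
a bounded ratio of one another.
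\end{abstract}

\section{Introduction and main results}

For an odd integer \(p\geq3\), put
\[
 A_p=\{2^ap^b:a,b\geq0\},
 \qquad
 P=2^{\lceil\log_2p\rceil},
\]
so that \(P/2<p<P\).  For \(C>1\), let \(R_p(C)\) be the set of positive
integers of the form
\begin{equation}\label{eq:rep}
 n=s_1+\cdots+s_r,
 \qquad
 s_i\in A_p,
 \qquad
 s_1<\cdots<s_r<Cs_1.
\end{equation}
Define \(\overline R_p(C)\) in the same way, with \(s_r\leq Cs_1\) as
the last inequality.

The size of these sets is governed by the two numbers \(p\) and \(P\).

\begin{theorem}[Two thresholds]\label{thm:main}
Let \(p\geq3\) be odd.
\begin{enumerate}[label=(\roman*)]
\item Every positive integer belongs to \(R_p(P)\).
\item If \(3p>2P\) and \(C<P\), then the complement of \(R_p(C)\) has
positive lower density.
\item If \(C>p\), then \(R_p(C)\) has positive lower density.
\item The set \(\overline R_p(p)\) has density zero.  More precisely,
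for large \(X\),
\[
 \#\bigl(\overline R_p(p)\cap[1,X]\bigr)
 \ll_p X\sqrt{\frac{\log\log X}{\log X}}.
\]
\end{enumerate}
\end{theorem}

Part (ii) rests on a congruence condition which forces any
representation to use ever larger summands, until one of them is too
large.  The other parts use the fact that the relevant partial sums in
a residue class modulo \(p^b\) form an arithmetic progression.  Part (i)
follows by a discrete intermediate value argument.  Parts (iii) and (iv)
follow by treating the length of the progression as a random walk.

For \(p=3\) we have \(P=4\), and all four parts apply.

\begin{corollary}\label{cor:three}
The set \(R_3(C)\) has density zero if and only if \(C\leq3\).
Moreover, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item \(R_3(C)\) contains every positive integer;
\item \(R_3(C)\) has upper density one;
\item \(C\geq4\).
\end{enumerate}
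The same statements hold for \(\overline R_3(C)\).
\end{corollary}

The question goes back to Erd\H{o}s \cite{Erdos}, who expected density
zero for every \(C\).  It was repeated by Erd\H{o}s and Lewin
\cite{ErdosLewin} and is Problem 845 in \cite{Bloom}.  Van Doorn and
Everts \cite{vDE}, adapting a procedure of Blecksmith, McCallum and
Selfridge \cite{BMS}, disproved that expectation by showing that
\(C=6\) suffices for all integers.  They also proved density zero for
\(C<3\).  Cambie had suggested that some constant suffices, and had
checked that \(32/9\) does so for \(n\leq10^5\); see \cite{vDE} and the
computations discussed at \cite{Bloom}.  By
Corollary~\ref{cor:three}, that value fails for a positive proportion of
all integers, as does every other value below \(4\).

Write \(C_p\) for the infimum of the constants \(C\) such that
\(R_p(C)\) contains every positive integer.  It is shown in \cite{vDE}
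that \(C_p\geq p\).  The general upper bound given there is a product of
iterated logarithms, of the shape \(p\log p\log\log p\cdots\), with the
better values \(2p\) and \(2(p+1)\) when \(p-1\) or \(p+1\),
respectively, is a power of two.  That paper ends by asking whether
\(C_p<cp\) for an absolute constant \(c\).

\begin{corollary}\label{cor:linear}
For every odd \(p\geq3\), one has \(C_p\leq P<2p\).  If \(3p>2P\), then
\(C_p=P\).
\end{corollary}

Arithmetic progressions of partial sums are also available when neither
base is \(2\).

\begin{theorem}[Birch's theorem with comparable summands]\label{thm:birch}
Let \(g,q\geq2\) be coprime.  There are constants \(c_1,c_2>0\) such
that every sufficiently large integer \(n\) is a sum of distinct numbers
\(g^aq^b\), all lying in
\[
 \left[\frac{c_1n}{\log n},\frac{c_2n}{\log n}\right].
\]
\end{theorem}

With no restriction on the summands, this is the theorem of Birch
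\cite{Birch}.  Yu \cite{Yu} showed that all summands can be taken larger
than \(n/(\log n)^{1+o(1)}\).  The order \(n/\log n\) cannot be
increased; see Remark~\ref{rem:optimal}.  Our proof of
Theorem~\ref{thm:birch} uses a result of Hegyv\'ari \cite{Hegyvari}.
Theorem~\ref{thm:main} needs only the equidistribution of an irrational
rotation and standard martingale inequalities.

\section{Preliminaries}\label{sec:prelim}

Implied constants may depend on the bases and on \(C\).  We write
\(\dig D=\{0,1,\ldots,D-1\}\).  For a bounded interval \(J\), let
\(\Sigma J\) be the set of subset sums of \(A_p\cap J\), including
\(0\).  For every real \(x\geq1\), the nonzero elements of
\(\Sigma[x,Cx)\) and of \(\Sigma(x,Cx]\) belong to \(R_p(C)\).

\subsection{Rows and their phases}

\emph{Row \(b\)} of \(A_p\) is the set \(\{2^ap^b:a\geq0\}\).  For real
\(x\geq1\), let \(u_b(x)\) be the least element of row \(b\) that is at
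least \(x\).  Let \(B(x)\) be the least integer \(B\) with \(p^B>x\).
Then
\begin{equation}\label{eq:size}
 x<p^{B(x)}\leq px,
 \qquad
 x\leq u_b(x)<2x\quad(0\leq b<B(x)).
\end{equation}
For all \(b\geq0\),
\begin{equation}\label{eq:divide}
 pu_b(x)=u_{b+1}(px),
 \qquad
 u_b(x)\mid u_b(x')\quad(x\leq x').
\end{equation}
In particular \(u_{b+1}(x)\mid pu_b(x)\), so the exponent of \(2\) in
\(u_b(x)\) is nonincreasing in \(b\).  In a subset sum of
\(A_p\cap[x,Px)\), row \(b\) contributes \(d_bu_b(x)\) for some
\(d_b\in\dig P\).  The summands from that row are read from the binary
expansion of \(d_b\).

\begin{lemma}[Phases]\label{lem:phases}
If \(f\) is Riemann integrable on \([1,2]\), then
\[
 \frac1t\sum_{b<t}f\left(\frac{u_b(x)}x\right)
 \longrightarrow\int_0^1f(2^s)\,ds
 \qquad(t\to\infty),
\]
uniformly over all \(x\) with \(B(x)\geq t\).
\end{lemma}

\begin{proof}
For \(b<B(x)\), the number \(\log_2(u_b(x)/x)\) is the fractional part
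of \(b\log_2p-\log_2x\).  The rotation by the irrational number
\(\log_2p\) equidistributes uniformly in its starting point.
\end{proof}

\subsection{Runs}

A \emph{\(u\)-run} is a nonempty finite arithmetic progression with
difference \(u\); a single point is allowed.  The \emph{gaps} of a
finite set are the differences between its consecutive elements.  The
next lemma is the usual gap-filling step for complete sequences,
carried out inside a residue class.  Until Section~\ref{sec:birch} it is
used with \((g,h)=(2,p)\).

\begin{lemma}[Filling]\label{lem:fill}
Let \(g,h\geq2\) be coprime, and let \(u=g^ah^b\).  Let
\(S\subset n+h^b\Z\) be a nonempty finite set of multiples of \(g^a\)
whose gaps are at most \(Du\), where \(D\) is a positive integer.  Then
\(S+u\dig D\) is the \(u\)-run from \(\min S\) to \(\max S+(D-1)u\).
Its intersection with \(n+h^{b+1}\Z\) consists of the terms whose
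positions lie in one residue class modulo \(h\).  This intersection is
thus empty or an \(hu\)-run, and it is nonempty if \(D\geq h\).
\end{lemma}

\begin{proof}
The elements of \(S\) are congruent modulo \(u\), and the bound on the
gaps gives the first assertion.  For \(s=\min S\), we have
\[
 \frac{s+ju-n}{h^b}=\frac{s-n}{h^b}+jg^a.
\]
Since \(g^a\) is invertible modulo \(h\), the right side is divisible
by \(h\) for exactly one class of \(j\) modulo \(h\).
\end{proof}

\section{A modular obstruction below the upper threshold}
\label{sec:obstruction}

In this section we prove Theorem~\ref{thm:main}(ii).  Since \(R_p(C)\)
increases with \(C\), we may assume that
\begin{equation}\label{eq:assume}
 3p\geq2P+1,
 \qquad
 p\leq C<P.
\end{equation}
Put \(\theta=P/C\), so that \(1<\theta<2\).  We first find a residue
class for which the smallest summand cannot lie in a certain range of
ratio \(2\theta\).

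\begin{proposition}[A forbidden class]\label{prop:class}
There is an integer \(L\) with the following property.  For every
sufficiently large \(N\), there is a residue class modulo \(p^L\) that
is disjoint from \(\Sigma[y,Cy)\) whenever
\begin{equation}\label{eq:range}
 2^{N-1}<y\leq\theta2^N.
\end{equation}
\end{proposition}

\begin{proof}
Set \(\zeta_0=1\).  Given \(\zeta_0,\ldots,\zeta_{b-1}\), write
\(Z_{b-1}\) for their maximum, and let \(\zeta_b\) be the unique number
of the form \(2^ap^b\), with \(a\in\Z\), in the interval
\begin{equation}\label{eq:zeta}
 \left(\tfrac12\theta Z_{b-1},\ \theta Z_{b-1}\right].
\end{equation}
The sequence \(Z_b\) is unbounded.  Indeed, if it had a finite limit
\(Z\), then \eqref{eq:zeta} would contain \((Z,\sqrt\theta Z)\) for all
large \(b\).  As \(\log_2p\) is irrational, the latter interval
contains a number \(2^ap^b\) for infinitely many \(b\).  This would give
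\(\zeta_b>Z\).

Fix \(L\) with \(Z_{L-1}\geq2\).  For large \(N\), each
\(z_b=2^N\zeta_b\) with \(b<L\) belongs to row \(b\).  We show that the
class
\begin{equation}\label{eq:class}
 n\equiv(p-1)(z_0+\cdots+z_{L-1})\pmod{p^L}
\end{equation}
has the required property.

Suppose that \(n\) satisfies \eqref{eq:class} and lies in
\(\Sigma[y,Cy)\), with \(y\) as in \eqref{eq:range}.  Write
\(v_b=u_b(y)\), and let \(d_bv_b\), with \(d_b\in\dig P\), be the
contribution of row \(b\) to a representation of \(n\).  We claim that
\begin{equation}\label{eq:forced}
 d_bv_b=(p-1)z_b
 \quad\text{and}\quad
 \theta z_b<2y
 \qquad(0\leq b<L).
\end{equation}
Assume this for all indices below \(b\).  Then
\[
 y/2\leq z_b<2y.
\]
For \(b=0\), this follows from \eqref{eq:range}.  For \(b\geq1\), it
follows from \eqref{eq:zeta}, which gives
\[
 z_b>\theta2^{N-1}\geq y/2,
 \qquad
 z_b\leq\theta\max_{i<b}z_i<2y.
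\]
Reducing \eqref{eq:class} modulo \(p^{b+1}\) and cancelling the earlier
rows, we also obtain
\[
 d_bv_b\equiv(p-1)z_b\pmod{p^{b+1}}.
\]

If \(z_b<y\), then \(v_b=2z_b\), and \(d_b\equiv(p-1)/2\pmod p\).  By
\eqref{eq:assume} we have \((3p-1)/2\geq P\), so \(d_b=(p-1)/2\).  The
inequality \(\theta z_b<2y\) holds because \(\theta<2\).

If \(z_b\geq y\), then \(v_b=z_b\), and \(d_b\equiv p-1\pmod p\).  Since
\(2p-1\geq P\), this forces \(d_b=p-1\).  As \(P/2\leq p-1<P\), the
representation contains the summand \((P/2)z_b\).  Hence
\((P/2)z_b<Cy\), which is the inequality \(\theta z_b<2y\).

This proves \eqref{eq:forced}.  But then
\[
 \theta2^{N+1}\leq\theta\max_{b<L}z_b<2y\leq\theta2^{N+1},
\]
a contradiction.
\end{proof}

We next confine the smallest summand to \eqref{eq:range} for most
integers of a suitable size.  Fix an integer \(B\geq1\).  For
\(x\geq1\) and an integer \(e\geq0\), each \(n\) determines unique
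digits \(t_b\in e+\dig p\) such that
\[
 T(n;x,e):=\sum_{b<B}t_bu_b(x)\equiv n\pmod{p^B}.
\]
They are found successively modulo \(p,p^2,\ldots,p^B\).  This is a
bijection between residues and digit strings.  Hence the digits are
independent and uniform when \(n\) is uniform modulo \(p^B\).

\begin{lemma}[Comparison]\label{lem:compare}
Let \(n\in\Sigma[y,Py)\), where \(y\geq1\), and let \(\sigma\) be the
total contribution of the rows \(b<B\) to a representation of \(n\).
\begin{enumerate}[label=(\roman*)]
\item If \(y\geq x\), then \(\sigma\geq T(n;x,0)\).
\item If \(y\leq x\), then \(\sigma\leq T(n;x,P-p)\).
\end{enumerate}
\end{lemma}

\begin{proof}
Write \(u_b=u_b(x)\), \(v_b=u_b(y)\) and \(\sigma=\sum_{b<B}d_bv_b\).
Put
\[
 F_b=\sum_{i<b}(d_iv_i-t_iu_i),
\]
where the \(t_i\) are the digits of the relevant sum \(T\).  Then
\(F_0=0\), and \(p^b\mid F_b\) for \(b\leq B\).

In case (i), \eqref{eq:divide} shows that every term of \(F_{b+1}\) is
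divisible by the power of \(2\) in \(u_b\).  Thus
\(pu_b\mid F_{b+1}\).  If \(F_b\geq0\), then
\(F_{b+1}\geq-(p-1)u_b\), and therefore \(F_{b+1}\geq0\).

In case (ii), we have \(pv_b\mid F_{b+1}\) for the same reason.  If
\(F_b\leq0\), then
\[
 F_{b+1}\leq(P-1)v_b-(P-p)u_b\leq(p-1)v_b,
\]
and therefore \(F_{b+1}\leq0\).  Both assertions follow by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let \(N\to\infty\), and put
\[
 x=2^{N-1},\qquad x'=2\theta x,\qquad B=B(x),\qquad
 M_N=\frac{(p-1)xB}{\log2}.
\]
Suppose that \(n\in\Sigma[y,Cy)\).  If \(y\leq x\), then all summands
are below \(Px<p^{B+2}\), so the rows \(b\geq B\) contribute at most
\(4Px\).  Lemma~\ref{lem:compare} therefore gives
\begin{equation}\label{eq:two-bounds}
 n\leq T(n;x,P-p)+4Px\quad\text{if }y\leq x,
 \qquad
 n\geq T(n;x',0)\quad\text{if }y\geq x'.
\end{equation}

Now take \(n\) uniform modulo \(p^B\).  By Lemma~\ref{lem:phases} and
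\eqref{eq:assume},
\begin{align*}
 \E\,T(n;x,P-p)
 &=\left(P-\frac{p+1}2+o(1)\right)\frac{xB}{\log2}
 \leq(1+o(1))M_N,\\
 \E\,T(n;x',0)
 &=\left(\frac{p-1}2+o(1)\right)\frac{x'B}{\log2}
 =(\theta+o(1))M_N.
\end{align*}
Both variances are \(O(x^2B)=o(M_N^2)\).  Put \(\eta=(\theta-1)/4\).
By Chebyshev's inequality, all but \(o(p^B)\) residues satisfy
\begin{equation}\label{eq:typical}
 T(n;x,P-p)+4Px<(1+\eta)M_N,
 \qquad
 T(n;x',0)>(\theta-\eta)M_N.
\end{equation}

The interval \(J_N=[(1+\eta)M_N,(\theta-\eta)M_N]\) has length
\(2\eta M_N\), and \(p^B=o(M_N)\).  Thus \eqref{eq:typical} holds for
all but \(o(M_N)\) integers in \(J_N\).  For these integers,
\eqref{eq:two-bounds} forces the smallest summand \(y\) of any
representation \eqref{eq:rep} to satisfy \(x<y<x'\).
Proposition~\ref{prop:class} now shows that at least
\[
 \bigl(2\eta p^{-L}-o(1)\bigr)M_N
\]
integers in \(J_N\) lie outside \(R_p(C)\).  Since
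\(M_{N+1}/M_N\to2\), the complement has positive lower density.
\end{proof}

\section{Representing every integer}\label{sec:all}

Like the procedures in \cite{BMS,vDE}, our argument discards the
smallest available element of \(A_p\) one step at a time.  Instead of
rewriting one representation, however, we compare all the partial sums
available before and after a step.

Fix \(n\geq1\) and \(x\in A_p\).  Let \(c\) be the row of \(x\), and let
\(x^+\) be the next element of \(A_p\).  Write
\[
 B=B(x),\qquad u_b=u_b(x),\qquad u_b^+=u_b(x^+).
\]
Then \(c<B\), \(u_c=x\), \(u_c^+=2x\), and \(u_b^+=u_b\) for
\(b\neq c\).  For \(0\leq b\leq B\), put
\[
 S_b=\Bigl(\sum_{i<b}u_i\dig P\Bigr)\cap(n+p^b\Z),
 \qquad
 S_b^+=\Bigl(\sum_{i<b}u_i^+\dig P\Bigr)\cap(n+p^b\Z).
\]
The elements of \(S_B\) are subset sums of \(A_p\cap[x,Px)\), and those
of \(S_B^+\) are subset sums of \(A_p\cap(x,Px]\).  In both cases only
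the rows \(b<B\) are used.

\begin{lemma}[Adjacent windows]\label{lem:adjacent}
For \(1\leq b\leq B\), the sets \(S_b\) and \(S_b^+\) are nonempty, and
the gaps of \(U_b=S_b\cup S_b^+\) are at most \(pu_{b-1}^+\).
\end{lemma}

\begin{proof}
Both sets are nonempty because the digits in \(\dig p\) already
represent every class modulo \(p^b\).  For \(1\leq b<B\), the ratio
\(pu_{b-1}^+/u_b\) is a power of \(2\), and it is at most \(2p<2P\).
Hence
\begin{equation}\label{eq:gap}
 pu_{b-1}^+\leq Pu_b.
\end{equation}
We argue by induction, starting from \(U_0=\{0\}\).  Let \(b<B\).  By
the induction hypothesis and \eqref{eq:gap}, the gaps of \(U_b\) are at
most \(Pu_b\).

If \(b\neq c\), then
\[
 U_{b+1}=\bigl(U_b+u_b\dig P\bigr)\cap(n+p^{b+1}\Z).
\]
All elements of \(U_b\) are divisible by the power of \(2\) in \(u_b\).
By Lemma~\ref{lem:fill}, \(U_{b+1}\) is a \(pu_b\)-run.

If \(b=c\), then \(U_c=S_c=S_c^+\), and Lemma~\ref{lem:fill} applies
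with both \(u_c\) and \(u_c^+\).  It shows that \(S_{c+1}\) is a
\(pu_c\)-run and that \(S_{c+1}^+\) is a \(pu_c^+\)-run.  Both have
their least element in \([\min U_c,\min U_c+pu_c^+)\).  The gaps of
their union are therefore at most \(pu_c^+\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Call \(x\in A_p\) \emph{low} if
\[
 n=\sum_{b<B(x)}d_bu_b(x)+mp^{B(x)}
\]
for some \(d_b\in\dig P\) and some integer \(m\geq0\).  The element
\(1\) is low, by division of \(n\) by \(p\).  No \(x>n\) is low, since
every nonzero term on the right is at least \(x\).  Choose a low \(x\)
such that \(x^+\) is not low, and use the notation above.

Since \(x\) is low, \(S_B\) contains an element that is at most \(n\).
We claim that every element of \(S_B^+\) exceeds \(n\).  Otherwise
\[
 n=\sum_{b<B}d_bu_b^++mp^B
 \qquad\text{with }m\geq0.
\]
If \(B(x^+)=B\), this says that \(x^+\) is low.  If \(B(x^+)\neq B\),
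then \(x^+=p^B=u_B(x^+)\) and \(B(x^+)=B+1\).  Writing \(m=d_B+pm'\)
with \(d_B\in\dig p\) shows again that \(x^+\) is low.  This proves the
claim.

Let \(s\) be the largest element of \(U_B\) with \(s\leq n\).  It has a
successor in \(U_B\), so Lemma~\ref{lem:adjacent} gives
\[
 0\leq n-s<pu_{B-1}^+.
\]
Here \(p^B\mid n-s\), and \(pu_{B-1}^+=2^jp^B\leq2px\) for some
\(j\geq0\).  The binary expansion of \((n-s)/p^B\) expresses \(n-s\) as
a possibly empty sum of distinct elements of row \(B\), all lying in
\((x,px]\).  Adding these to the summands of \(s\), we find that \(n\)
lies in \(\Sigma[x,Px)\) or in \(\Sigma(x,Px]\).  In either case
\(n\in R_p(P)\).
\end{proof}

Parts (i) and (ii) together give Corollary~\ref{cor:linear}.

\section{The density threshold}\label{sec:density}

Fix \(C\geq p\) and \(x\geq1\), and write \(B=B(x)\) and
\(u_b=u_b(x)\).  The subset sums of the elements of row \(b\) in
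\([x,Cx)\) form the set \(u_b\dig{D_b}\), where \(D_b=u_b(Cx)/u_b\).
For \(0\leq b\leq B\), put
\[
 I_b(n)=\Bigl(\sum_{i<b}u_i\dig{D_i}\Bigr)\cap(n+p^b\Z),
 \qquad
 m_b=\#I_b(n).
\]
For \(b\geq1\), define the normalized length and the drift by
\[
 \ell_b=\frac{pu_{b-1}}x\,m_b,
 \qquad
 \delta_b=\frac{u_b(Cx)-pu_{b-1}}x.
\]
By \eqref{eq:divide}, \(\delta_b\geq0\), with equality when \(C=p\).
Let \(n\) be uniform modulo \(p^B\), and let \(\mathcal F_b\) be the
\(\sigma\)-algebra generated by \(n\bmod p^b\).  Then \(\ell_b\) is
\(\mathcal F_b\)-measurable, and \(\ell_b=0\) implies \(\ell_{b+1}=0\).
Since \(m_1\leq\lceil D_0/p\rceil\), we have \(\ell_1\leq2C+2p\).

\begin{lemma}[The length process]\label{lem:process}
For \(1\leq b\leq B\), the set \(I_b(n)\) is empty or a
\(pu_{b-1}\)-run.  Suppose that \(1\leq b<B\) and \(\ell_b>0\).  Then
\(N_b=(\ell_b+\delta_b)x/u_b\) is an integer, \(m_{b+1}\) equals
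\(\lfloor N_b/p\rfloor\) or \(\lceil N_b/p\rceil\), and
\begin{equation}\label{eq:process}
 \E(\ell_{b+1}\mid\mathcal F_b)=\ell_b+\delta_b,
 \qquad
 |\ell_{b+1}-\ell_b-\delta_b|\leq2p.
\end{equation}
If \(p\nmid N_b\), then also \(|\ell_{b+1}-\ell_b-\delta_b|\geq1\).
\end{lemma}

\begin{proof}
The inequality \(\delta_b\geq0\) says that \(pu_{b-1}\leq D_bu_b\).
The first assertion thus follows inductively from
Lemma~\ref{lem:fill}.  If \(I_b(n)\) is nonempty, the same lemma shows
that \(I_b(n)+u_b\dig{D_b}\) is a \(u_b\)-run with
\[
 (m_b-1)\frac{pu_{b-1}}{u_b}+D_b=N_b
\]
terms.  The \(p\) lifts of \(n\bmod p^b\) to a class modulo \(p^{b+1}\)
select the \(p\) classes of positions in this run.  So \(m_{b+1}\) takes
one of the two stated values and has conditional mean \(N_b/p\).  The
remaining assertions follow from \eqref{eq:size} and
\[
 \ell_{b+1}-\ell_b-\delta_b=(pm_{b+1}-N_b)\frac{u_b}x.
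 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let \(C>p\).  If \(u_{b-1}/x<C/p\), then \(u_b(Cx)\geq2pu_{b-1}\), and
so \(\delta_b\geq1\).  By Lemma~\ref{lem:phases}, there are
\(\kappa>0\) and \(t_0\), independent of \(x\), such that
\[
 \Delta_t:=\sum_{1\leq b<t}\delta_b\geq2\kappa t
 \qquad(t_0\leq t\leq B).
\]
Fix an integer \(L\geq t_0\) with
\(\sum_{t>L}\exp(-\kappa^2t/(8p^2))\leq1/2\), and take \(x\) so large
that \(B>L\).

There is a class modulo \(p^L\) on which \(\ell_L\geq\Delta_L\).  To
find it, start with \(n\equiv0\pmod p\), for which \(\ell_1>0\).  Then
use \eqref{eq:process} to choose successive lifts with
\(\ell_{b+1}\geq\ell_b+\delta_b\).  Conditionally on this class,
\[
 W_t=\sum_{L\leq b<t}\mathbf 1_{\{\ell_b>0\}}
 (\ell_{b+1}-\ell_b-\delta_b)
 \qquad(L\leq t\leq B)
\]
is a martingale with increments bounded by \(2p\).  By Azuma's
inequality, the event \(W_t\leq-\kappa t\) has conditional probability
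at most \(\exp(-\kappa^2t/(8p^2))\).  With conditional probability at
least \(1/2\), none of these events occurs.  In that case, induction on
\(t\) gives
\[
 \ell_t\geq\Delta_t+W_t>\kappa t
 \qquad(L\leq t\leq B),
\]
and in particular \(m_B\geq\kappa B/(2p)\).

The sets \(I_B(n)\) belonging to different classes modulo \(p^B\) are
disjoint.  Therefore
\[
 \#\Sigma[x,Cx)\geq\frac{p^{B-L}}2\cdot\frac{\kappa B}{2p}
 \gg x\log x.
\]
On the other hand, \(A_p\cap[x,Cx)\) has \(O(\log x)\) elements, so all
its subset sums are at most \(Kx\log x\) for a constant \(K\).  Given a
large \(X\), choose \(x\) with \(Kx\log x=X\).  We obtain
\(\#(R_p(C)\cap[1,X])\gg X\).
\end{proof}

When \(C=p\) there is no drift, and the process dies out.

\begin{lemma}[Extinction]\label{lem:extinction}
If \(C=p\), then
\[
 \Prob(\ell_b>0)\ll\sqrt{\frac{\log b}b}
 \qquad(2\leq b\leq B),
\]
uniformly in \(x\).
\end{lemma}

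\begin{proof}
Here \(\ell_t\) is a nonnegative martingale with \(\ell_1\leq4p\).  Let
\(H\geq5p\), and let \(\tau\) be the least \(t\geq1\) such that
\(\ell_t\notin(0,H)\) or \(t=b\).  Then \(\E\ell_\tau\leq4p\) and
\(\ell_\tau\leq H+2p\).  Consequently,
\begin{equation}\label{eq:stopped}
 \Prob(\ell_\tau\geq H)\ll\frac1H,
 \qquad
 \E\sum_{1\leq t<\tau}(\ell_{t+1}-\ell_t)^2
 \leq\E\ell_\tau^2\ll H.
\end{equation}

For \(t<\tau\), we have \(1\leq m_t<H\) and \(N_t=2^jm_t\), where
\(2^j=pu_{t-1}/u_t\).  If \(p\nmid m_t\), then
\(|\ell_{t+1}-\ell_t|\geq1\).  If \(p\mid m_t\), then
\(m_{t+1}=2^jm_t/p\).  As \(p\) is odd, the second alternative occurs at
most \(\log_pH\) times in succession.  Hence \eqref{eq:stopped} gives
\(\E\tau\ll H\log H\).

If \(\ell_b>0\), then \(\ell_\tau\geq H\) or \(\tau=b\).  Thus
\[
 \Prob(\ell_b>0)\ll\frac1H+\frac{H\log H}b,
\]
and we take \(H=5p+\sqrt{b/\log b}\).
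\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
For \(y\in A_p\), put
\[
 E_y=\Sigma[y,py]\setminus\Sigma(y,py].
\]
Every \(n\in\overline R_p(p)\) lies in some \(E_y\) with \(y\leq n\).
Indeed, take the largest \(y\in A_p\) with \(n\in\Sigma[y,py]\), and
note that \(\Sigma(y,py]\subset\Sigma[y^+,py^+]\).

Write \(y=2^ap^c\), and consider the process above with \(x=y\) and
\(C=p\).  Let \(\rho(y)\) be the proportion of classes \(n\) modulo
\(p^c\) for which \(I_c(n)\) is nonempty.  We claim that
\begin{equation}\label{eq:new-sums}
 \#E_y\leq p\,\rho(y)\,y.
\end{equation}

Divide \(A_p\cap(y,py]\) into two parts.  The first consists of \(py\)
and the elements in rows \(0,\ldots,c\); let \(V\) be its set of subset
sums.  Let \(V'\) be the set of subset sums of the second part.  The
elements of the second part have distinct exponents of \(2\), all less
than \(a\).  Hence \(\#V'\leq2^a\), and
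\begin{equation}\label{eq:split}
 E_y\subset\bigl((V+y)\setminus V\bigr)+V'.
\end{equation}

The elements of row \(c\) in \((y,py]\) are \(2y,4y,\ldots,(P/2)y\).  In
the earlier rows, \((y,py]\) and \([y,py)\) contain the same elements.
It follows that
\[
 V\cap(n+p^c\Z)=J\cup(J+py),
 \qquad
 J=I_c(n)+2y\dig{P/2}.
\]
If \(I_c(n)\) is nonempty, then it is a \(Py\)-run.  This is trivial
for \(c=0\), and for \(c\geq1\) it holds because
\(pu_{c-1}(y)=u_c(py)=Py\).  Thus \(J\) is a \(2y\)-run.  Translation by
\(y\) preserves classes modulo \(p^c\), so the part of
\((V+y)\setminus V\) in this class is contained in
\[
 \bigl((J+y)\setminus(J+py)\bigr)
 \cup\bigl((J+(p+1)y)\setminus J\bigr).
\]
These two sets have at most \((p-1)/2\) and \((p+1)/2\) elements,
respectively.  Summing over the \(\rho(y)p^c\) occupied classes and
using \eqref{eq:split} proves \eqref{eq:new-sums}.

Put \(Y=100X/\log_2X\).  The elements \(y\leq Y\) of any one row have
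sum at most \(2Y\).  By \eqref{eq:new-sums} and
Lemma~\ref{lem:extinction},
\[
 \sum_{\substack{y\in A_p\\y\leq Y}}\#E_y
 \ll Y\Biggl(1+\sum_{2\leq c\leq\log_pY}\sqrt{\frac{\log c}c}\Biggr)
 \ll X\sqrt{\frac{\log\log X}{\log X}}.
\]
If \(Y<y\leq X\), then an element of \(E_y\cap[1,X]\) has at most
\((\log_2X)/100\) summands.  They are chosen from at most
\(\log_2X+O(1)\) numbers, which leaves \(O(X^{1/2})\) possibilities.
There are \(O(\log^2X)\) such values of \(y\), so their total
contribution is negligible.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.
Corollary~\ref{cor:three} follows, using
\(R_3(C)\subset\overline R_3(C)\subset R_3(C')\) for \(C<C'\).

\section{Arbitrary coprime bases}\label{sec:birch}

We use the following refinement of Birch's theorem, observed by
Davenport (see \cite{Birch}) and proved with an explicit bound by
Hegyv\'ari \cite{Hegyvari}.  For coprime \(g,q\geq2\), there are
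positive integers \(K\) and \(n_0\) such that every integer
\(d\geq n_0\) is a sum of distinct numbers
\begin{equation}\label{eq:hegyvari}
 g^iq^j,\qquad i\geq0,\quad0\leq j<K.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:birch}]
Put
\[
 h=q^K,\qquad D=h+2gh(n_0+h),\qquad \mathcal D=n_0+\dig D.
\]
For an integer \(B\geq1\), let \(x=h^B\).  For \(0\leq b\leq B\), let
\(u_b\) be the least number \(g^ah^b\geq x\) with \(a\geq0\).  Then
\(x\leq u_b<gx\), \(u_B=x\), and the exponent of \(g\) in \(u_b\) is
nonincreasing in \(b\).  The sum \(Q_B=u_0+\cdots+u_B\) satisfies
\[
 (B+1)h^B\leq Q_B\leq g(B+1)h^B,
\]
so \(Q_{B+1}\leq2ghQ_B\).  Given a large \(n\), take the largest \(B\)
with \((n_0+h)Q_B\leq n\).  Then
\begin{equation}\label{eq:birch-range}
 (n_0+h)Q_B\leq n\leq(D-h)Q_B.
\end{equation}

Set \(I_0=\{0\}\), and for \(0\leq b<B\) put
\[
 I_{b+1}=(I_b+u_b\mathcal D)\cap(n+h^{b+1}\Z).
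\]
For \(b\geq1\), we have \(hu_{b-1}<ghx\leq Du_b\).  Thus
Lemma~\ref{lem:fill}, applied inductively to \(I_b+n_0u_b\), shows that
\(I_{b+1}\) is an \(hu_b\)-run with
\[
 \min I_{b+1}\leq\min I_b+(n_0+h)u_b,
 \qquad
 \max I_{b+1}\geq\max I_b+(D-h)u_b.
\]
One further application shows that \(I_B+u_B\mathcal D\) is an
\(h^B\)-run in \(n+h^B\Z\).  Its first term is at most \((n_0+h)Q_B\),
and its last is at least \((D-h)Q_B\).  By \eqref{eq:birch-range}, it
contains \(n\).  Hence
\[
 n=d_0u_0+\cdots+d_Bu_B,
 \qquad d_b\in\mathcal D.
\]

Expand each \(d_b\) as a sum of distinct numbers \eqref{eq:hegyvari}.
The summands arising from \(d_bu_b\) have exponent of \(q\) in
\([Kb,K(b+1))\), so all the resulting summands are distinct.  They lie
in \([x,g(n_0+D)x)\).  Finally, \eqref{eq:birch-range} gives
\(n\asymp x\log x\), and so \(x\asymp n/\log n\).
\end{proof}

\begin{remark}\label{rem:optimal}
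Let \(\Lambda\) be a large constant, and put \(Y=\Lambda^2X/\log X\) and
\(s=\Lambda/Y\).  Each dyadic interval below \(X\) contains
\(O(\log X)\) numbers \(u=g^aq^b\).  The number of sets of such
numbers with all elements at least \(Y\) and with sum at most \(X\) is
therefore bounded by
\[
 e^{sX}\prod_{Y\leq u\leq X}(1+e^{-su})
 \leq X^{1/\Lambda+O(e^{-\Lambda})}\leq X^{1/2}.
\]
Thus the lower bound in Theorem~\ref{thm:birch} has the best possible
order, even if only almost all integers are to be represented.
\end{remark}

\section{Discussion}

For the numbers \(2^a3^b\), both thresholds and the behaviour at both
endpoints are now determined.  We record what is not claimed.

\begin{itemize}
\item If \(3p<2P\), as for \(p=5\) and \(p=9\), we know only that
\(p\leq C_p\leq P\).  The digit \((3p-1)/2\) is then available, and the
forcing argument in Proposition~\ref{prop:class} breaks down.
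\item Corollary~\ref{cor:linear} places \(\sup_pC_p/p\) between \(3/2\)
and \(2\).  Its exact value is not determined.
\item For \(3<C<4\), we do not prove that \(R_3(C)\) has a natural
density.  Our lower bound for the complement contains the factor
\(3^{-L}\) from Proposition~\ref{prop:class}, and \(L\) tends to
infinity as \(C\) approaches \(4\).
\item No attempt is made to optimize the constants in
Theorem~\ref{thm:birch} or the rate in Theorem~\ref{thm:main}(iv).
\end{itemize}

The two thresholds have different origins.  At ratio \(p\), a window
contains one element for each available exponent of \(2\).  This is just
enough for the partial sums to form runs, and any larger ratio gives
their lengths a positive drift.  At ratio \(P\), each row \(b<B(x)\)
supplies a complete set of digits modulo \(p\), so a run can never
become empty.  In between, runs survive with positive probability, and
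the class in Proposition~\ref{prop:class} makes them die out for a whole
range of windows at once.

\end{document}
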